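# A short proof of the Hoffman–Walsh theorem on hyperbolic manifolds that are not knot surgeries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffman and Walsh proved that infinitely many closed hyperbolic 3-manifolds have weight one fundamental group but are not Dehn surgery on a knot in $S^3$. We give a one-page proof using explicit surgeries on the three-component chain link. The obstruction is Rokhlin's theorem, and no Floer homology, gauge theory or computer calculation is needed. The same construction gives examples with $b_1=1$, answering a question of Hedden, Kim, Mark and Park.

## 1. Introduction

A nontrivial group has *weight one* if it is the normal closure of one element. If a 3-manifold is Dehn surgery on a knot in $S^3$, a meridian normally generates its fundamental group. The converse fails, even for hyperbolic manifolds.

**Theorem 1** (Hoffman–Walsh [HW, Theorem 4.4]). *There are infinitely many closed orientable hyperbolic 3-manifolds that have weight one fundamental group and are not obtained by Dehn surgery, with any slope, on any knot in $S^3$.*

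### Previous work

Hoffman and Walsh use double branched covers of Kanenobu knots, with $H_1=\mathbb Z/25$. Their proof needs the following.

- The theorem of Greene and Watson [GW] that these covers are L-spaces with unbounded $d$-invariants. It rests on Khovanov homology, Turaev torsion and the Casson–Walker invariant.
- The Ozsváth–Szabó rational surgery formula, and restrictions on the genus and Alexander polynomial of knots with L-space surgeries.
- A computer-generated triangulation with a solution of its gluing equations, followed by Thurston's Dehn surgery theorem.
- A calculation in a four-generator group presentation.

Marengon [Ma] extended this method to $|H_1|=\Delta^2$ for all large odd $\Delta$. These are the only earlier proofs of Theorem 1 that I know.

Weight one manifolds that are not knot surgeries are also known among Seifert fibered spaces [BL, Do, HKL, HKMP] and graph manifolds [HKMP, SZ, LP]. Gauge theory and Floer homology give further hyperbolic manifolds that are not knot surgeries [Au, HL, HKMP], including homology spheres of arbitrarily large surgery number [DLM]. Those theorems do not assert weight one for the hyperbolic examples.

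### What is new

We prove Theorem 1 from classical results, using a new family of manifolds. Like the original examples, ours are rational homology spheres and are surgeries on two-component links. They have $H_1=\mathbb Z/2$.

The obstruction builds on two earlier arguments. Hedden, Kim, Mark and Park [HKMP] used Rokhlin invariants to rule out 0-surgery. Liu and Piccirillo [LP] combined odd framings on two-component links, even continued fractions and Furuta's 10/8 theorem.

The new point is to use **two unknots with large linking number**. Unknottedness makes the weight calculation immediate. It also supplies embedded spheres in the surgery trace, so there is no 3-manifold invariant to compute. The large linking number comes from twisting one fixed hyperbolic link, and this gives hyperbolicity.

Changing the parameters gives a second result. It answers [HKMP, Question 2] in the negative, and I know of no earlier answer.

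**Theorem 2.** *The manifolds in Theorem 1 can instead be chosen to have $H_1=\mathbb Z$.*

## 2. Background

Besides basic surgery calculus (the Rolfsen twist and the slam-dunk [GS, §5.3]) and Mostow rigidity, we use three facts.

**(A) The chain link** [Th, §6.8]. The alternating three-component chain link $6^3_1$ is hyperbolic. This link consists of three unknots, each clasping the other two, so any two components form a Hopf link. Its complement is known as the magic manifold; see [MP, Figure 1].

**(B) Hyperbolic Dehn surgery** [Th, Theorem 5.8.2; BP, Chapter E]. Consider a sequence of surgeries on all components of a hyperbolic link, such that on each component no slope is repeated. All but finitely many of the resulting manifolds are hyperbolic. In these, the cores of the surgery solid tori are closed geodesics whose lengths tend to zero.

**(C) Rokhlin's theorem, in the form of Kervaire and Milnor** [KM]. Let $Z$ be a closed, oriented, simply connected smooth 4-manifold. If a smoothly embedded 2-sphere $S\subset Z$ is Poincaré dual mod 2 to $w_2(Z)$, then
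$$\sigma(Z)\equiv S\cdot S \pmod{16}.$$

We need (C) only for $s=S\cdot S>0$. In that case, blowing up $s-1$ points of $S$ and then blowing $S$ down gives a spin manifold of signature $\sigma(Z)-s$. Rokhlin's theorem says that this number is divisible by 16.

## 3. Proof of Theorem 1

### The manifolds

Let $A\cup B\cup C$ be the chain link, oriented so that $\operatorname{lk}(A,C)=\operatorname{lk}(B,C)=1$. After taking the mirror image and reversing $C$ if necessary, we also have $\operatorname{lk}(A,B)=1$. For positive integers $a,b,\ell$, let $M(a,b,\ell)$ be the surgery on $A,B,C$ with coefficients
$$a+\ell+1,\qquad b+\ell+1,\qquad \frac1{\ell+1}. \tag{1}$$

Perform $-(\ell+1)$ Rolfsen twists along $C$. This removes $C$, and subtracts $\ell+1$ from the other two coefficients and from $\operatorname{lk}(A,B)$. Each of $A$ and $B$ is a core of the solid torus complementary to $C$, so each stays unknotted. Thus $M(a,b,\ell)$ is integral surgery on a link $K_1\cup K_2$ of **two unknots**, with linking matrix
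$$\begin{pmatrix} a&-\ell\\ -\ell& b\end{pmatrix}. \tag{2}$$

For $n\ge0$, define $X_n=M(a,b,\ell)$, where
$$a=7,\qquad \ell=56n+17,\qquad b=\frac{\ell^2-2}{7}=448n^2+272n+41.$$
The matrix (2) has determinant $-2$, so $H_1(X_n)=\mathbb Z/2$. Moreover,
$$\ell \text{ is odd},\qquad \text{each of } a,b \text{ is congruent to } 7 \text{ or } 9 \pmod{16}. \tag{3}$$

### Step 1. The group $\pi_1(X_n)$ has weight one

Kill a meridian of $K_2$. The link group becomes the group of the unknot $K_1$, which is infinite cyclic, generated by a meridian $t$. The longitudes of $K_1$ and $K_2$ become $1$ and $t^{-\ell}$. So the two surgery relations become $t^7=1$ and $t^{-\ell}=1$. Since $\ell\equiv3\pmod 7$, the quotient is trivial.

### Step 2. The manifold $X_n$ is not surgery on a knot

Suppose that $X_n$ is surgery on a knot $K\subset S^3$. Since $H_1(X_n)=\mathbb Z/2$, the slope is $2/q$ for some odd integer $q$. Write $q=\varepsilon-4k$ with $\varepsilon=\pm1$ and $k\in\mathbb Z$. Then
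$$\frac2q=0-\cfrac{1}{2k-\cfrac1{2\varepsilon}}.$$
By two slam-dunks, $X_n$ is surgery on $K$, a meridian of $K$, and a meridian of that meridian, with framings $0$, $2k$, $2\varepsilon$. Let $V$ be the trace of this surgery, that is, $B^4$ with the three corresponding 2-handles attached. The framings are even, so $w_2(V)=0$.

Let $W$ be the trace of the surgery on $K_1\cup K_2$. Since $K_i$ is unknotted, the core of its handle and a disk in $B^4$ form a smoothly embedded sphere $S_i\subset W$. The classes of $S_1,S_2$ form a basis of $H_2(W)$, with intersection matrix (2).

Glue the two traces to form the closed manifold $Z=W\cup_{X_n}V$, oriented compatibly with $W$. It has one 0-handle, five 2-handles and one 4-handle. Hence it is simply connected and
$$|\sigma(Z)|\le b_2(Z)=5.$$

The class $w_2(Z)$ vanishes on $V$, so it comes from
$$H^2(Z,V;\mathbb Z/2)\cong H^2(W,\partial W;\mathbb Z/2)\cong H_2(W;\mathbb Z/2).$$
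Its Poincaré dual therefore has the form $c_1[S_1]+c_2[S_2]$ with $c_i\in\mathbb Z/2$. The Wu formula $\langle w_2(Z),[S_1]\rangle\equiv S_1\cdot S_1$ reads
$$c_1a-c_2\ell\equiv a\pmod 2.$$
As $a$ and $\ell$ are odd, $c_1+c_2=1$. So one of the spheres $S_1,S_2$ is dual to $w_2(Z)$.

By (C) and (3), $\sigma(Z)$ is congruent to $7$ or $9$ modulo 16. This contradicts $|\sigma(Z)|\le5$.

### Step 3. The $X_n$ include infinitely many hyperbolic manifolds

Each of the three coefficients in (1) is strictly monotone in $n$. By (A) and (B), $X_n$ is hyperbolic for all large $n$, and the length of its shortest closed geodesic tends to zero. By Mostow rigidity this length is a topological invariant, so infinitely many homeomorphism types occur.

This proves Theorem 1. ∎

## 4. Proof of Theorem 2

For $n\ge0$, put $v=24n+5$ and $Y_n=M(9,v^2,3v)$. The matrix (2) now has determinant zero and coprime diagonal entries, so $H_1(Y_n)=\mathbb Z$. Condition (3) holds because $v$ is odd and $v^2\equiv9\pmod{16}$.

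If $Y_n$ were surgery on a knot, the slope would be $0$. Take $V$ to be the trace of that surgery, so that $w_2(V)=0$. Step 2 then gives the same contradiction, now with $b_2(Z)=3$. Step 3 applies unchanged.

It remains to show that $G=\pi_1(Y_n)$ has weight one. We first show that two elements generate $G$. In the six-crossing diagram of the chain link, each component has no self-crossings and passes under each other component once. So each component has two Wirtinger generators. Let $x$ and $y$ be the generators of the arcs of $A$ and $B$ that pass over $C$, and let $H=\langle x,y\rangle\le G$.

For one of the generators $z$ of $C$, the corresponding longitude is $\lambda=x^{\pm1}y^{\pm1}$. The surgery relation $z\lambda^{\ell+1}=1$ gives $z\in H$. The other generator of $C$ is a conjugate of $z$ by $x^{\pm1}$, so it lies in $H$. The relations at the crossings where $A$ and $B$ pass under $C$ then put the remaining two generators in $H$. Thus $G=\langle x,y\rangle$.

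The images of $x$ and $y$ in $H_1(Y_n)=\mathbb Z$ are coprime. Carrying out the Euclidean algorithm by Nielsen moves gives a generating pair $g,h$ of $G$ such that $g$ generates $H_1(Y_n)$. The group $G/\langle\!\langle g\rangle\!\rangle$ is cyclic and has trivial abelianization, so it is trivial. ∎

**Remark.** In fact every $X_n$ and $Y_n$ is hyperbolic, although the proofs above do not use this. Martelli and Petronio [MP, Theorem 1.3] show that every non-hyperbolic filling of the magic manifold has at least one slope $p/q$ with $|p|\le8$ and $|q|\le3$. None of our slopes has this form. The first examples, $X_0$ and $Y_0$, are the surgeries $(25,59,\tfrac1{18})$ and $(25,41,\tfrac1{16})$ on the chain link.
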